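\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\dd}{{\rm d}}

\begin{document}
\begin{center}
{\large\bf Ultra slow-roll inflation and the distance to trapping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The duration of ultra-slow-roll (USR) inflation is often estimated from the smallest slope of the scalar potential. This estimate diverges whenever the potential has a stationary point. We show that it becomes an exact and optimal bound, for any positive potential and with full gravitational back-reaction, once the smallest slope is replaced by the smallest tilt which would trap the inflaton. We also prove a converse bound. It follows that, whatever the shape of the potential, the range of tilts which allows both a long USR period and an exit from it is exponentially narrow. Finally, if the slope is tuned to one part in $T$, a single USR period amplifies the curvature spectrum outside the horizon by at most order $T^3$, or order $T^2$ for a monotonic potential. Both powers are optimal.
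\end{abstract}

\section{Introduction}

Cosmic inflation explains why the Universe is so nearly flat and uniform, and it supplies the curvature perturbation from which structure grows. In the simplest models it is driven by one scalar field, the inflaton, in slow-roll (SR), so that the slope of the potential fixes the velocity of the field. If the potential flattens too abruptly, friction cannot keep the velocity at its SR value. The field then coasts, and its kinetic density falls as $\rho_{\rm kin}\propto a^{-6}$, where $a$ is the scale factor. This is ultra-slow-roll (USR) inflation \cite{kinney,martin,sasaki}. Its duration affects the predictions of inflection-point models and the production of primordial black holes \cite{germani}.

Dimopoulos \cite{demyst} solved the motion on a linear potential and, by analogy, proposed for a general potential $V$ the estimate
\begin{equation}
\Delta N_{\rm USR}=\frac16\ln\left(\frac{3\rho_{\rm kin}^0}{\epsilon_{\rm SR}V}\right).
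\label{old}
\end{equation}
Here $\rho_{\rm kin}^0$ is the initial kinetic density and $\epsilon_{\rm SR}$ is the potential SR parameter at the flattest point. But $\epsilon_{\rm SR}$ vanishes at an exact inflection point and at the shallow maximum used in many black hole models. In these cases Eq.~(\ref{old}) gives no information.

Later work has clarified other aspects of USR. Ref.~\cite{pattison} found that it can be locally stable on a convex potential, Ref.~\cite{inverse} bounded the distance which the field covers, and Ref.~\cite{gong} classified the instantaneous regimes of the exact motion. It is also known, from particular models, that USR tends to require tuning. Ref.~\cite{itzhaki} had already found a critical coupling beyond which the field fails to cross an inflection point. Solvable models were analysed in Ref.~\cite{karam}, and upward steps in Refs.~\cite{inomata,cai}. Closest to our subject is Ref.~\cite{cole}, which measured the tuning numerically in several models and related it analytically to the height of the spectrum for an exactly flat plateau. Can a better choice of potential avoid this tuning?

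In this letter we show that it cannot, because the duration of USR is governed by how close the field is to being trapped. We define this distance in Sec.~2. In Sec.~3 we use it to turn Eq.~(\ref{old}) into the bounds (\ref{main}) and (\ref{twosided}), which assume nothing about the shape of the potential. In Sec.~4 we obtain the optimal bound (\ref{window}) on the allowed range of model parameters. After a remark on quantum diffusion, we bound the growth of the curvature perturbation in Eqs.~(\ref{cube}) and (\ref{square}). To our knowledge, no potential-independent bounds of this kind have been given before.

Throughout, $c=\hbar=8\pi G=1$.

\section{Ultra-slow-roll inflation and the trapping margin}

A canonical homogeneous inflaton in a flat, expanding Universe obeys
\begin{equation}
\ddot\phi+3H\dot\phi+V'=0\,,\qquad 3H^2=\rho_{\rm kin}+V\,,
\label{KG}
\end{equation}
where $\rho_{\rm kin}=\frac12\dot\phi^2$ and a prime means $\dd/\dd\phi$. We follow the field as it moves towards larger values over a finite patch $\phi_i\le\phi\le\phi_f$. We assume only that $V$ is positive, continuous and piecewise continuously differentiable there. With $N=\ln a$, define the velocity and the slope by
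\begin{equation}
v\equiv\frac{\dd\phi}{\dd N}\,,\qquad \lambda\equiv-\frac{V'}{V}\,.
\end{equation}
Then $\epsilon\equiv-\dot H/H^2=\frac12v^2<3$ and $\epsilon_{\rm SR}=\frac12\lambda^2$. The slope is negative where the field climbs. Since $V=(3-\epsilon)H^2$, Eq.~(\ref{KG}) takes the standard exact form
\begin{equation}
\frac{\dd v}{\dd N}=(3-\epsilon)(\lambda-v)\,.
\label{eom}
\end{equation}

It is useful to introduce
\begin{equation}
q(v)\equiv\frac{\rho_{\rm kin}}{V}=\frac{v^2}{6-v^2}\,,\qquad
K(v)\equiv-\ln\left(1-\frac{v^2}{6}\right),\qquad W\equiv a^3H\,.
\end{equation}
The function $K$ vanishes at zero, has derivative $v/(3-\epsilon)$, and is convex both in $v$ and in $v^2$. The quantity $W$ grows as $\dd W/\dd N=(3-\epsilon)W$. Eq.~(\ref{eom}) can now be written in three equivalent ways:
\begin{align}
\frac{\dd K(v)}{\dd\phi}&=\lambda-v\,,\label{Keq}\\
\frac{\dd(Wv)}{\dd W}&=\lambda\,,\label{Weq}\\
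\frac{\dd\ln q}{\dd N}&=-6\left(1-\frac{\lambda}{v}\right).\label{qeq}
\end{align}

On a flat potential, Eq.~(\ref{qeq}) gives $q\propto a^{-6}$ exactly. For any period of $\Delta N$ e-folds, in which the velocity changes from $v_0$ to $v_1$, we therefore define the number of free-fall e-folds as
\begin{equation}
{\cal N}\equiv\frac16\ln\frac{q(v_0)}{q(v_1)}=\int\left(1-\frac\lambda v\right)\dd N\,.
\label{calN}
\end{equation}
USR means $\epsilon_{\rm SR}\ll\epsilon$. We make this precise by requiring
\begin{equation}
|\lambda|\le\delta\,v
\label{USR}
\end{equation}
for some tolerance $0\le\delta<1$. During USR, then, $|{\cal N}-\Delta N|\le\delta\,\Delta N$.

We say that the field \emph{crosses} the patch if the solution of Eq.~(\ref{Keq}), with entry velocity $v_i$, stays positive up to and including $\phi_f$. Otherwise it is \emph{trapped}. We consider a field which crosses.

We will use the following barrier argument several times. If a continuous, piecewise continuously differentiable function $Z$ starts non-negative, and $Z'\ge0$ wherever $Z<0$, then $Z$ stays non-negative. Apply this to the difference of $K$ between two models. By Eq.~(\ref{Keq}), a field with a larger entry velocity and an everywhere larger slope is at least as fast at every $\phi$. In particular, it crosses if the other one does. We refer to this as \emph{comparison}.

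Now tilt the potential against the motion, $V\to Ve^{\sigma\phi}$, with $0\le\sigma<v_i$. This lowers the slope by $\sigma$. We lower the entry velocity by the same amount, so that a field which entered in SR ($v_i=\lambda$) still does. The velocity $u(\phi)$ in the tilted model obeys
\begin{equation}
\frac{\dd K(u)}{\dd\phi}=\lambda-\sigma-u\,,\qquad u(\phi_i)=v_i-\sigma\,.
\label{tilt}
\end{equation}
By comparison, the tilts which allow crossing form an interval. Crossing also survives a small enough increase of $\sigma$, by continuous dependence on parameters. Hence
\begin{equation}
\mbox{the tilted field crosses}\quad\Leftrightarrow\quad 0\le\sigma<\mu\,,
\label{mu}
\end{equation}
for some $\mu$ with $0<\mu\le v_i$. We call $\mu$ the \emph{trapping margin}. Note that
\begin{equation}
\min_\phi u\to0\quad{\rm as}\quad\sigma\to\mu\,.
\label{umin}
\end{equation}
Otherwise the monotonic limit of $u$ would be a positive solution of Eq.~(\ref{tilt}) with $\sigma=\mu$.

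The margin is not specific to uniform tilts. By comparison, any deformation which changes $\lambda(\phi)$ and $v_i$ by at most some $\sigma<\mu$ leaves the field able to cross. So $\mu$ is the distance from the model to the nearest model in which the field is trapped.

The margin can also be estimated without solving for the motion, because
\begin{equation}
\mu=\sup_g\;\min\left\{v_i-g(\phi_i)\,,\;\inf_\phi\left[\lambda-g-\frac{gg'}{3-\frac12g^2}\right]\right\},
\label{minmax}
\end{equation}
where $g$ runs over continuous, piecewise continuously differentiable functions with $0<g<\sqrt6$. Indeed, suppose that the minimum equals $\sigma>0$. Then $g$ solves Eq.~(\ref{Keq}) with a slope at most $\lambda-\sigma$ and an entry velocity at most $v_i-\sigma$, so $\sigma<\mu$ by comparison. Conversely, the choice $g=u$ gives the value $\sigma$ for each $\sigma<\mu$. (This is modelled on the min-max formula for the speed of a travelling front \cite{hadeler}.) Taking $g$ constant and small gives
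\begin{equation}
\mu\ge\min\{v_i,\,\inf\lambda\}\,.
\label{mulam}
\end{equation}
Unlike the smallest slope, however, $\mu$ is positive for every field which crosses.

\section{Ultra-slow-roll on a constant slope and beyond}

We begin with a constant slope $\lambda=m$, where $0<m<v_i$. Eq.~(\ref{Weq}) integrates to
\begin{equation}
v=m+(v_i-m)\frac{W_i}{W}\,.
\label{const}
\end{equation}
This is the exact counterpart of the linear solution of Ref.~\cite{demyst}. On a long patch $v\to m$ and ${\cal N}\to\frac16\ln[q(v_i)/q(m)]$, which is Eq.~(\ref{old}) when $m$ is small.

We now show that a solution of the same form bounds the motion on any potential. Fix $0<\sigma<\mu$ and compare the original and tilted fields at equal $\phi$. Below, $N$, $W$ and $\epsilon$ refer to the original field. When we subtract Eq.~(\ref{tilt}) from Eq.~(\ref{Keq}), the potential cancels:
\begin{equation}
D'=\sigma-(v-u)\,,\qquad D\equiv K(v)-K(u)\,.
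\label{Deq}
\end{equation}
Initially $D>0$. At a first zero of $D$ we would have $D'=\sigma>0$, which is impossible. Thus $0<u<v$ throughout, and we can define a velocity $h$, with $0<h<v$, by $K(h)=D$. Explicitly,
\begin{equation}
h^2=\frac{v^2-u^2}{1-\frac16u^2}\,,\qquad 3-\frac12h^2=\frac{3-\epsilon}{1-\frac16u^2}\,.
\label{h}
\end{equation}
Eq.~(\ref{Deq}) reads $h\,\dd h/\dd N=(3-\frac12h^2)\,v\,(\sigma-v+u)$. Using Eq.~(\ref{h}), we find
\begin{equation}
\frac{\dd(Wh)}{\dd W}=h+\frac{v(\sigma-v+u)}{h\,(1-\frac16u^2)}
=\frac{\sigma v+u(v-u)}{h\,(1-\frac16u^2)}\ge\sigma\,.
\label{key}
\end{equation}
In view of Eq.~(\ref{Weq}), $h$ moves like a field whose slope is never less than $\sigma$, even where the true field is climbing. Integrating from any moment $N_0$ gives, at all later times,
\begin{equation}
v\ge h\ge\sigma+(h_0-\sigma)\frac{W_0}{W}\,.
\label{hbound}
\end{equation}
Starting at the entry and letting $\sigma\to\mu$, we obtain
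\begin{equation}
v\ge\mu+(v_*-\mu)\frac{W_i}{W}\ge\mu\,,\qquad{\rm where}\quad K(v_*)\equiv K(v_i)-K(v_i-\mu)\,.
\label{floor}
\end{equation}
The last inequality holds because $v_*^2\ge\mu(2v_i-\mu)\ge\mu^2$, by Eq.~(\ref{h}).

The first bound in Eq.~(\ref{floor}) is the best possible at every time. To see this, let $\ln V$ rise by $K(v_i-m)$ in a narrow step at the entry, and let the slope be $m$ afterwards. As the width of the step tends to zero, it takes no time to climb, and Eq.~(\ref{Keq}) shows that $K$ drops by $K(v_i-m)$. A tilted field stops on the step if $\sigma>m$. If $\sigma<m$, it clears the step and then crosses, because its slope is positive. Hence $\mu\to m$. The original field leaves the step with velocity $v_*$, and Eq.~(\ref{const}) then gives equality.

Inserting $v_1\ge\mu$ into Eq.~(\ref{calN}), we arrive at our main result. \emph{For any positive potential, every USR period within a patch which the field crosses satisfies}
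\begin{equation}
(1-\delta)\,\Delta N_{\rm USR}\le{\cal N}\le\frac16\ln\frac{q(v_0)}{q(\mu)}
=\frac16\ln\left[\frac{(3-\epsilon_\mu)\,\rho_{\rm kin}^0}{\epsilon_\mu V_0}\right],
\qquad\epsilon_\mu\equiv\frac12\mu^2,
\label{main}
\end{equation}
where $\rho_{\rm kin}^0$ and $V_0$ are evaluated at the start of the period. The upper bound on $\cal N$ holds for any period, whether or not it is USR.

Eq.~(\ref{main}) has the form of Eq.~(\ref{old}), with the margin in place of the smallest slope, and it is always finite. When $0<\inf\lambda\le v_i$, so that Eq.~(\ref{old}) can be used, Eq.~(\ref{mulam}) shows that $\epsilon_\mu$ is at least the smallest $\epsilon_{\rm SR}$. On a long constant slope we have $m\le\mu\le v_f\to m$, so the bound on $\cal N$ becomes an equality.

Conversely, a small margin forces USR to be long. Take the patch to be a single USR period, lasting $\Delta N$ e-folds, with $\epsilon_i\le1$. Convexity of $K$ gives $D\le v(v-u)/(3-\epsilon)$. At the entry this means $D_i\le\frac12\sigma v_i$, while in Eq.~(\ref{Deq}) it gives
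\begin{equation}
\frac{\dd(WD)}{\dd N}\le\sigma Wv\,.
\end{equation}
From Eqs.~(\ref{Weq}) and (\ref{USR}), $\dd\ln(Wv)/\dd N\ge-3\delta$. So no earlier value of $Wv$ exceeds the current one by more than a factor $e^{3\delta\Delta N}$. Integrating, we find everywhere on the patch
\begin{equation}
\tfrac16v^2\le K(v)=D+K(u)\le\sigma v\left(\Delta N+\tfrac12\right)e^{3\delta\Delta N}+K(u)\,.
\end{equation}
We divide by $v$, evaluate at the point where $u$ is smallest, and use Eq.~(\ref{umin}). Since $v\ge v_f$ during USR, this gives $v_f\le\mu(6\Delta N+3)e^{3\delta\Delta N}$. Also, Eq.~(\ref{eom}) gives $v_f\ge v_ie^{-3(1+\delta)\Delta N}$. Together with Eq.~(\ref{main}), these yield
\begin{equation}
\sqrt{1-\tfrac13\epsilon_i}\;e^{3(1-\delta)\Delta N}\le\frac{v_i}{\mu}\le(6\Delta N+3)\,e^{3(1+2\delta)\Delta N}.
\label{twosided}
\end{equation}
Thus \emph{every USR period lasts $\frac13\ln(v_i/\mu)$ e-folds}, up to a relative error of order $\delta$ and an additive error which grows only as $\ln\Delta N$.

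Three examples show that neither error can be removed. In the last two we take the limit $\epsilon\to0$. By this we mean that $\phi-\phi_i$, $v$, $\lambda$ and $\sigma$ are scaled to zero together, at a fixed number of e-folds. The limit is regular and replaces $3-\epsilon$ by $3$ in Eq.~(\ref{eom}).

First, take the potential along which $\lambda=\delta v$, with $\delta>0$. Eq.~(\ref{mulam}) gives $\mu\ge\delta v_f$, so $v_i/\mu\le\delta^{-1}e^{3(1-\delta)\Delta N}$. The exponent on the left of Eq.~(\ref{twosided}) is therefore optimal.

Second, take $\lambda=-\delta v$. For $\epsilon\to0$ this is the approach to a quadratic hilltop, with $\lambda'=3\delta(1+\delta)$. After $n$ of its own e-folds, the tilted field has velocity
\begin{equation}
u=v_ie^{-3(1+\delta)n}-\sigma\,\frac{(1+\delta)e^{3\delta n}+\delta e^{-3(1+\delta)n}}{1+2\delta}\,.
\label{hill}
\end{equation}
It is slower than the original field, so it can cross only if $u$ stays positive until $n=\Delta N$. Hence $v_i/\mu\ge\frac23e^{3(1+2\delta)\Delta N}$, and the exponent on the right is optimal too.

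Third, take $\lambda=0$, for which the patch has width $\frac13(v_i-v_f)$. By Eq.~(\ref{hill}) with $\delta=0$, the tilted field stops after a distance $\frac13[v_i-\sigma-\sigma\ln(v_i/\sigma)]$. Therefore $\mu[1+\ln(v_i/\mu)]=v_f$, which gives $v_i/\mu\ge(3\Delta N+1)e^{3\Delta N}$. So the prefactor on the right is optimal to within a factor of three.

\section{Ultra-slow-roll and tuning in inflection-point inflation}

The plateau of an inflection-point model comes from a near cancellation between terms in the potential, and its slope depends on their coefficients. Eq.~(\ref{main}) limits the range of these coefficients, without any need to compute the margin.

Consider a family of models on a common patch, labelled by a parameter $\theta$ in some interval. The potentials may have any shape. We suppose only that increasing $\theta$ tilts them against the motion:
\begin{equation}
\frac{\partial\lambda}{\partial\theta}\le-b\,,\qquad\frac{\partial v_i}{\partial\theta}\le-b\,,
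\label{family}
\end{equation}
for a constant $b>0$. The second condition follows from the first if $v_i=\lambda(\phi_i)$. Fix $n>0$ and $\bar q\le\frac12$; note that $q<\frac12$ whenever the Universe inflates. Call $\theta$ \emph{successful} if the field crosses the patch and has a period with ${\cal N}\ge n$ which starts at $q\le\bar q$.

Let $\theta_1<\theta_2$ both be successful, and tilt the first model by $b(\theta_2-\theta_1)$. Its slope and entry velocity are still at least those of the second model, so it still crosses. Thus $b(\theta_2-\theta_1)<\mu(\theta_1)$. But Eq.~(\ref{main}) requires $q(\mu(\theta_1))\le\bar qe^{-6n}$. Therefore \emph{all successful values lie in a single interval, whose width $\Delta\theta$ obeys}
\begin{equation}
b\,\Delta\theta\le m_n\equiv\sqrt{\frac{6\bar q}{\bar q+e^{6n}}}<\sqrt3\,e^{-3n}.
\label{window}
\end{equation}

The constant $m_n$ is optimal. Take $\lambda=m_n-\theta$ and $v_i=\bar v-\theta$, with $q(\bar v)=\bar q$, so that $b=1$. On a long patch ${\cal N}\to\frac16\ln[q(\bar v-\theta)/q(m_n-\theta)]$. This equals $n$ at $\theta=0$. It increases with $\theta$, because $\dd\ln q/\dd v=12/[v(6-v^2)]$ decreases for $v<\sqrt2$. So, as the patch is lengthened, the successful values fill the range $0<\theta<m_n$.

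The convention for the entry velocity matters little. Suppose only that $\partial v_i/\partial\theta\le0$, which includes a fixed entry velocity. We then tilt by $\sigma=b(\theta_2-\theta_1)$ without changing $v_i$. Now $D$ starts at zero with $D'=\sigma>0$, so Eq.~(\ref{hbound}) holds with $h_0=0$ at the entry. At the end of the period it gives $m_n\ge v\ge\sigma(1-W_i/W)$. If at least one e-fold of inflation has passed since the entry, then $W_i/W\le e^{-2}$, and the bound on $\Delta\theta$ grows by less than 16\%.

As an example, let $\theta=M^3$ be the coefficient of a linear term $M^3\phi$ in an otherwise arbitrary potential, with the plateau near $\phi=0$. Then $\partial\lambda/\partial\theta=-(1+\lambda\phi)/V$. On a patch with $|\lambda\phi|\ll1$ and $V\simeq3H_0^2$, Eq.~(\ref{window}) becomes
\begin{equation}
n\lesssim\frac13\ln\left(\frac{3H_0\sqrt{2\rho_{\rm kin}^0}}{\Delta(M^3)}\right),
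\end{equation}
where $\rho_{\rm kin}^0$ is the largest initial kinetic density allowed. This is the formula found in Ref.~\cite{demyst} for a purely linear potential, with $M^3$ replaced by the width of its allowed range.

To illustrate the numbers, a fall of $q$ by $10^7$, starting from $\epsilon\le10^{-3}$, confines the tilt to a range smaller than $1.5\times10^{-5}$. Further parameters cannot widen this range, since Eq.~(\ref{window}) holds for each of their values. In particular, the local stability found in Ref.~\cite{pattison} does not make a long USR period with an exit robust against changes of the potential.

\section{Quantum diffusion}

Quantum diffusion is usually taken to dominate when the classical displacement per e-fold, $v$, drops below $H/2\pi$. For a linear potential, it is avoided if $|V'|>3H^3/2\pi$ \cite{demyst}. That condition fails at any stationary point, even one which the field passes quickly.

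Since $H$ decreases, Eq.~(\ref{floor}) shows that $v>H/2\pi$ on the whole patch whenever
\begin{equation}
\mu>\frac{H_i}{2\pi}\,.
\end{equation}
Equivalently, any crossing trajectory which reaches the diffusion regime is within a tilt $H_i/2\pi$ of being trapped classically. This statement concerns the classical trajectory only, and says nothing about rare large fluctuations.

\section{Perturbations}

We now bound the growth of the comoving curvature perturbation $\zeta$ outside the horizon. We assume $\epsilon\le\bar\epsilon<1$ on the patch. With $\kappa\equiv k/aH$, a Fourier mode obeys the exact linear equations
\begin{equation}
\frac{\dd\zeta}{\dd N}=\frac{\Pi}{Wv^2}\,,\qquad\frac{\dd\Pi}{\dd N}=-\kappa^2Wv^2\zeta\,.
\label{mode}
\end{equation}
Growth is associated with periods in which $z\equiv av$ decreases \cite{leach}, that is, with $\dd\ln\epsilon/\dd N<-2$. We call such a period a \emph{dip}, and we assume that there are finitely many. A dip may contain USR as well as steep uphill motion.

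Let $\Lambda$ be the larger of $v_i$ and the greatest slope met before the end of the last dip. We define the tuning as
\begin{equation}
T\equiv\Lambda/\mu\ge1\,.
\end{equation}
Thus a change of the slope by a fraction $1/T$ of $\Lambda$ traps the field. For a mode which exits the horizon ($\kappa=1$) within the patch, we define the gain in power as
\begin{equation}
{\cal G}\equiv\frac{\max|\zeta|^2}{\left(|\zeta|^2+|\dd\zeta/\dd N|^2\right)_{\rm exit}}\,,
\end{equation}
where the maximum is over all later times in the patch.

We first need some properties of the background. Up to the end of the last dip, the barrier argument for $Z=\Lambda-v$ gives $v\le\Lambda$. On the same range, put $s=1-\sigma/\Lambda$ and $Z=sK(v)-K(u)$. Initially $u\le sv$, so $Z\ge0$ by convexity. Eqs.~(\ref{Keq}) and (\ref{tilt}) give
\begin{equation}
Z'=\sigma(1-\lambda/\Lambda)+u-sv\ge u-sv\,.
\end{equation}
If $Z<0$, then $K(u)>sK(v)\ge K(sv)$ and so $Z'>0$. Hence $Z\ge0$, which means $K(h)\ge(\sigma/\Lambda)K(v)$. Since $K$ is convex in $v^2$, it follows that $h^2\ge(\sigma/\Lambda)v^2$.

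Now let $N_0$ be any moment in a dip, and put $x=W/W_0$. Using the last inequality for $h_0$ in Eq.~(\ref{hbound}) and letting $\sigma\to\mu$, we have at all later times
\begin{equation}
xv\ge\mu(x-1)+v_0T^{-1/2}.
\label{xv}
\end{equation}
Because $\dd N=\dd x/[(3-\epsilon)x]$ and $v_0\le\mu T$, this gives
\begin{equation}
I\equiv\int_{N_0}^{N_f}\frac{W_0v_0^2}{Wv^2}\,\dd N
\le\frac{v_0^2}{3-\bar\epsilon}\int_1^\infty\frac{\dd x}{[\mu(x-1)+v_0T^{-1/2}]^2}
\le\frac{T^{3/2}}{3-\bar\epsilon}\,.
\label{I}
\end{equation}
If the potential is monotonic ($\lambda\ge0$), Eqs.~(\ref{Weq}) and (\ref{floor}) give $xv\ge\max\{v_0,\mu x\}$. The same integration then yields
\begin{equation}
I\le\frac{2v_0/\mu-1}{3-\bar\epsilon}\le\frac{2T}{3-\bar\epsilon}\,.
\label{Imono}
\end{equation}
Finally, $(a/a_0)^3\ge x$ and $v\ge\mu\ge v_0/T$. With Eq.~(\ref{xv}), these limit the depth of any dip:
\begin{equation}
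(z/z_0)^3\ge(xv/v_0)(v/v_0)^2\ge T^{-5/2}.
\label{depth}
\end{equation}

We turn to the modes, for which we use the classical method of Sonin \cite{szego} rather than a gradient expansion. Let $A\equiv|\zeta|^2+|\Pi|^2/(k^2z^4)$. At horizon exit, $A$ is the denominator of $\cal G$. Since $kz^2=\kappa Wv^2$, Eq.~(\ref{mode}) gives
\begin{equation}
\frac{\dd A}{\dd N}=-\frac{4|\Pi|^2}{k^2z^4}\,\frac{\dd\ln z}{\dd N}\,,\qquad
\frac{\dd(z^4A)}{\dd N}=4z^4|\zeta|^2\,\frac{\dd\ln z}{\dd N}\,.
\label{sonin}
\end{equation}
So $A$ cannot grow outside a dip, and $z^4A$ cannot grow inside one.

Suppose that the mode meets one dip after exit, and that this dip ends at $N_1$. Let $N_0$ be its start, or the moment of exit if that is later. Then $A_0\le A_{\rm exit}$ and $\kappa_0\le1$. During the dip, Eq.~(\ref{sonin}) gives
\begin{equation}
|\Pi|\le\kappa_0W_0v_0^2\sqrt{A_0}\,,\qquad{\rm so}\qquad
|\zeta|\le\sqrt{A_0}\left(1+\kappa_0\int_{N_0}^N\frac{W_0v_0^2}{Wv^2}\,\dd N\right).
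\label{indip}
\end{equation}

After the dip, write $\zeta=\zeta(N_1)\,C+\Pi(N_1)\,S$. Here $C$ and $S$ are the real solutions with $(\zeta,\Pi)=(1,0)$ and $(0,1)$ at $N_1$. As $A$ does not grow, $|C|\le1$. The solution $S$ rises while its momentum is positive. Meanwhile that momentum falls from unity, so $S\le\int_{N_1}^{N_f}\dd N/(Wv^2)$. If the momentum reaches zero, then $A=S^2$ at that moment, and $|S|$ never exceeds this value again. Combining these bounds with Eq.~(\ref{indip}), we find for all $N\ge N_0$
\begin{equation}
|\zeta|\le\sqrt{A_0}\,(1+\kappa_0I)\,.
\label{zeta}
\end{equation}
Between exit and $N_0$ we simply have $|\zeta|^2\le A_{\rm exit}$.

Therefore, \emph{for any initial state and any mode which meets one dip after horizon exit,}
\begin{align}
{\cal G}&\le\left(1+\frac{T^{3/2}}{3-\bar\epsilon}\right)^2&&\mbox{for any potential,}\label{cube}\\
{\cal G}&\le\left(1+\frac{2T}{3-\bar\epsilon}\right)^2&&\mbox{for a monotonic potential.}\label{square}
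\end{align}
If the mode meets $j$ dips, we apply this argument to the last one. By Eqs.~(\ref{depth}) and (\ref{sonin}), each earlier dip multiplies $A$ by at most $T^{10/3}$. The bounds then acquire a factor $T^{10(j-1)/3}$.

The powers of $T$ in Eqs.~(\ref{cube}) and (\ref{square}) are attained in the Bunch-Davies vacuum. Take $\epsilon\to0$, and let the field roll with $v=\lambda=v_i$ until it meets the step and the long slope $m$ of Sec.~3. There is one dip, $T=v_i/m$ and $v_*=m\sqrt{2T-1}$. Before the step $\zeta\propto(1-i\kappa)e^{i\kappa}$. Up to a common factor, the mode which exits at the step therefore has $\zeta=1-i$ and $\dd\zeta/\dd N=-1$. Both $\zeta$ and $\Pi$ are continuous across the step. Just after it, $\chi\equiv v\zeta$ has
\begin{equation}
\chi_+=v_*(1-i)\,,\qquad
\left(\frac{\dd\chi}{\dd N}\right)_+=-\frac{v_i^2}{v_*}-3(v_*-m)(1-i)\,.
\label{match}
\end{equation}
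On a constant slope, $\chi$ is a massless field in de Sitter space. It is thus a combination of $\cos\kappa+\kappa\sin\kappa$ and $\sin\kappa-\kappa\cos\kappa$, and at late times
\begin{equation}
m\zeta\to\chi_+\sin1+(\sin1-\cos1)\left(\frac{\dd\chi}{\dd N}\right)_+.
\end{equation}
For large $T$ the late-time gain is $\frac16(\sin1-\cos1)^2\,T^3\simeq0.015\,T^3$. Without the step we have Starobinsky's monotonic model \cite{starobinsky}. Then $v_i$ replaces $v_*$ in Eq.~(\ref{match}), and the gain is $0.045\,T^2$.

The extra power of $T$ has a simple origin. The step and the shallow slope each amplify the mode, and their effects multiply. The margin, however, is only the smaller of their separate margins.

For $\bar\epsilon\ll1$, a gain of $10^7$ from one dip, as is typically sought for primordial black holes, requires $T>440$ in general and $T>4700$ for a monotonic potential. Eq.~(\ref{zeta}) holds also for $\kappa_0>1$, so the same powers of $T$ apply to modes which are inside the horizon by a fixed factor when the dip starts. We do not obtain a bound which is uniform over modes arbitrarily deep inside the horizon, where resonant particle production can occur.

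\section{Conclusions}

We have shown that the duration of USR inflation is set by the trapping margin, the smallest tilt of the potential which would stop the inflaton. The velocity of the field never falls below this margin. As a result, the estimate of Ref.~\cite{demyst} becomes an exact and optimal bound when the margin replaces the smallest slope. The bound covers exact inflection points, local maxima and steps, and it has a converse with an optimal exponent.

Consequently, the tuning seen in particular USR models is a general property of canonical single-field inflation. The tilts which give $n$ free-fall e-folds and still let the field through span less than $\sqrt3\,e^{-3n}$, whatever the potential. A tuning of one part in $T$ allows one dip to amplify the power outside the horizon by at most order $T^3$, or order $T^2$ if the field never climbs. These results concern the classical background and linear perturbations. Whether a given tuning is unnatural depends, in addition, on the distribution of parameters in the underlying theory.

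\end{document}
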